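\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\epsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\ootimes}{\mathbin{\overline{\otimes}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}

\begin{document}

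\title{A de Finetti Theorem for Bi-Freeness with Amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a de Finetti theorem for bi-free probability, solving a problem left open by Freslon and Weber.
A sequence of pairs of faces in a C$^*$-probability space is distributed as a bi-free, identically distributed sequence over some von Neumann algebra if and only if it is invariant under quantum permutations and its left and right faces with different indices commute in distribution.
Neither faithfulness nor traciality is assumed.
The proof rests on a positivity theorem for bi-free products over an arbitrary correspondence.
We also parametrize these distributions, describe all invariant sequences without the commutation hypothesis, and prove a bi-free Freedman theorem.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{V}, Voiculescu defined bi-free independence, which describes the joint distribution of the left and right representations on a free product space, and outlined a version with amalgamation over an algebra $B$.
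Charlesworth, Nelson, and Skoufranis developed this version in \cite{CNS}.
Building on the scalar theory of \cite{MN,CNS0}, they introduced $B$-$B$-non-commutative probability spaces and characterized bi-freeness over $B$ by operator-valued cumulants.
In their theory the algebra $B$ and its two actions are given in advance.

In free probability, amalgamation is forced by symmetry.
K\"ostler and Speicher proved in \cite{KS} that a sequence is invariant under quantum permutations exactly when it is free and identically distributed over its tail algebra.
Curran extended this to sequences of algebras in \cite{C1}, and Dykema, K\"ostler, and Williams treated non-faithful states in \cite{DKW}.

Freslon and Weber took up the bi-free problem in \cite{FW}.
They defined quantum bi-exchangeability and showed that bi-free, identically distributed sequences over $B$ have this symmetry.
They obtained a converse for sequences that already lie in a $B$-$B$-non-commutative probability space, assuming a stronger invariance and a ``splitting property''.
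The main difficulty they identified was to produce such a space from the sequence.
A second difficulty is positivity, since the theory of \cite{CNS} is algebraic and its analytic refinement by Katsimpas and Skoufranis \cite{KaS} requires a trace on $B$.

This paper resolves both difficulties.
The starting point is that the tail of a two-faced sequence is a \emph{correspondence}: a left tail algebra $\T_\ell$ and a right tail algebra $\T_r$, which need not be opposite to one another, acting on a Hilbert space $H_0$ of invariant vectors, which need not be generated by them.
We show that bi-free products can be formed over any correspondence, and that they always dilate to bi-free products over a single von Neumann algebra.

The remaining eight sections are arranged as follows.
Section \ref{sec:background} recalls bi-non-crossing partitions, quantum bi-exchangeability, and free products of bimodules.
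Section \ref{sec:factorizing} isolates three factorization rules which, for an invariant sequence, reduce every mixed moment to moments of a single pair (see Lemma \ref{lem:reduction}).

Section \ref{sec:dilation} introduces pairs of faces over a correspondence and proves the dilation theorem (see Theorem \ref{thm:dilation}).
Positivity of the resulting bi-free products follows (see Corollary \ref{cor:power}).

Section \ref{sec:tail} constructs the tail correspondence of an exchangeable sequence.
It also assembles this correspondence into a triangular algebra $\T$, and places the sequence in a canonical $\T$-$\T$-non-commutative probability space (see Construction \ref{cons:triangular}).

Section \ref{sec:definetti} contains the main result, Theorem \ref{thm:main}.
A sequence whose left and right faces with different indices commute is quantum bi-exchangeable if and only if it is bi-free over $\T$ in the sense of \cite{CNS}, if and only if it is modelled by the left and right representations on a free product of copies of one Hilbert bimodule over a von Neumann algebra.
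That algebra may be taken to be an amplification of $\T_\ell\oplus\T_r^{\op}$.
The commutation hypothesis is necessary, since every bi-free family satisfies it.
We then parametrize these distributions bijectively and find their extreme points (see Theorem \ref{thm:bijection} and Corollary \ref{cor:extreme}).

Section \ref{sec:queue} drops the commutation hypothesis and gives an operator model for every quantum bi-exchangeable state (see Theorem \ref{thm:queue}).
Section \ref{sec:freedman} characterizes operator-valued bi-free Gaussian sequences by invariance under quantum rotations (see Theorem \ref{thm:freedman}).

Finally, Section \ref{sec:examples} shows by examples that commutation is not automatic, that the two tail algebras alone do not suffice, and that one cannot restrict attention to traces.

\section{Background on Bi-Freeness and Quantum Bi-Exchangeability}
\label{sec:background}

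\subsection{Bi-Non-Crossing Partitions and Planar Functions}

Let $\chi:\{1,\dots,n\}\to\{\ell,r\}$.
As in \cite{CNS}, the order $\prec_\chi$ lists $\chi^{-1}(\ell)$ increasingly and then $\chi^{-1}(r)$ decreasingly.
Its $k$-th element is $s_\chi(k)$, and its intervals are called \emph{$\chi$-intervals}.
The partitions that are non-crossing for $\prec_\chi$ form the lattice $BNC(\chi)$, with M\"obius function $\mu_{BNC}$.
For $\e\in\N^n$, let $\ker\e$ be the partition into level sets of $\e$, and write $\sigma\le\e$ if $\sigma$ refines $\ker\e$.

\begin{defn}
A function $f$ from $\N^n$ to a vector space is \emph{$\chi$-planar} if there are vectors $c_\sigma$ such that
\[
f(\e)=\sum_{\sigma\in BNC(\chi),\ \sigma\le\e}c_\sigma\qquad\text{for all }\e\in\N^n.
\]
\end{defn}

\begin{lem}
\label{lem:mobius}
A function $f$ is $\chi$-planar if and only if $f(\e)$ depends only on $\ker\e$ and, writing $f(\pi)$ for its value when $\ker\e=\pi$,
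\begin{equation}
\label{eq:mobius}
f(\e)=\sum_{\pi\in BNC(\chi)}\Bigg[\sum_{\substack{\sigma\in BNC(\chi)\\ \pi\le\sigma\le\e}}\mu_{BNC}(\pi,\sigma)\Bigg]f(\pi).
\end{equation}
\end{lem}

\begin{proof}
If $f$ is planar, then $f(\pi)=\sum_{\sigma\le\pi}c_\sigma$ on $BNC(\chi)$.
Hence $c_\sigma=\sum_{\pi\le\sigma}\mu_{BNC}(\pi,\sigma)f(\pi)$, which gives \eqref{eq:mobius}.
For the converse, define $c_\sigma$ by this formula.
\end{proof}

Thus a planar function is determined by its values on bi-non-crossing kernels.
Moreover, planarity passes to pointwise limits and can be tested on a separating family of linear functionals.

\begin{lem}
\label{lem:substitution}
Let $f$ be $\chi$-planar.
Let $V_1,\dots,V_m$ be non-empty subsets of $\{1,\dots,n\}$ with $\max V_k<\min V_{k+1}$, such that $\chi$ takes a constant value $\chi'(k)$ on $V_k$.
Assign fixed values from a finite set $G\subset\N$ to all other positions.
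For $\delta\in(\N\setminus G)^m$, complete this assignment to $\tilde\delta\in\N^n$ by giving $V_k$ the value $\delta(k)$.
Then $\delta\mapsto f(\tilde\delta)$ is the restriction of a $\chi'$-planar function.
\end{lem}

\begin{proof}
Suppose $\sigma\in BNC(\chi)$ satisfies $\sigma\le\tilde\delta$ for some $\delta$.
Then $\bigcup_kV_k$ is a union of blocks of $\sigma$.
Form $\sigma'$ by deleting the other blocks and contracting each $V_k$ to a point.
For every $\delta$ we have $\sigma\le\tilde\delta$ if and only if $\sigma'\le\delta$.
Deleting points and identifying adjacent points preserve the non-crossing property, so $\sigma'\in BNC(\chi')$.
\end{proof}

\subsection{Quantum Bi-Exchangeable States}

A \emph{word} in a pair of algebras $(C,D)$ is a non-empty formal product
\[
a^\e=a_1^{(\e(1))}\cdots a_n^{(\e(n))},
\]
where $\e\in\N^n$, $a_k\in C$ if $\chi(k)=\ell$, and $a_k\in D$ if $\chi(k)=r$.
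The $k$-th letter is accordingly called \emph{left} or \emph{right}, and $\e(k)$ is its \emph{label}.
When the letters have been assigned operators, a word also denotes their product.
A function $\Phi$ on words is \emph{planar} if every function $\e\mapsto\Phi(a^\e)$ is $\chi$-planar.

From now on $C$ and $D$ are unital C$^*$-algebras, and $\fA$ is the unital algebraic free product of copies $C^{(i)},D^{(i)}$, $i\in\N$.
The joint distribution of a sequence of pairs of unital $*$-homomorphisms from $C$ and $D$ into a C$^*$-probability space is a state on $\fA$.
Every state arises in this way, since its GNS representation is by bounded operators.

A \emph{magic unitary} is a square matrix $u=(u_{ij})$ of projections in a unital C$^*$-algebra whose rows and columns all sum to $1$.
Distinct entries in one row or one column are then orthogonal.

\begin{defn}
A state $\varphi$ on $\fA$ is \emph{exchangeable} if $\varphi(a^\e)$ depends on $\e$ only through $\ker\e$.
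It is \emph{cross-commuting} if $C^{(i)}$ and $D^{(j)}$ commute in its GNS representation whenever $i\ne j$.
Following \cite{FW}, it is \emph{quantum bi-exchangeable} if each function $f(\e)=\varphi(a^\e)$ satisfies
\begin{equation}
\label{eq:invariance}
\sum_{\delta\in\{1,\dots,N\}^n}f(\delta)\,u_{\delta(s_\chi(1)),\e(s_\chi(1))}\cdots u_{\delta(s_\chi(n)),\e(s_\chi(n))}=f(\e)1
\end{equation}
for all $N$, all $N\times N$ magic unitaries $u$, and all $\e\in\{1,\dots,N\}^n$.
\end{defn}

\begin{lem}
\label{lem:banica}
A function $f:\N^n\to\C$ satisfies all of the relations \eqref{eq:invariance} if and only if it is $\chi$-planar.
In particular, a state is quantum bi-exchangeable if and only if it is planar.
\end{lem}

\begin{proof}
After reordering the variables we may assume that $s_\chi$ is the identity.
By Banica's theorem (see \cite{Ba,BC}), for fixed $N\ge4$ the solutions on $\{1,\dots,N\}^n$ are exactly the linear combinations of the indicator functions of the sets $\{\e:\sigma\le\e\}$, with $\sigma$ non-crossing.
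For $N\ge n$, M\"obius inversion recovers the coefficients from the values on $\{1,\dots,n\}^n$, so they do not depend on $N$.
The relations for small $N$ follow from those for large $N$ by considering $u\oplus1$.
\end{proof}

\subsection{Bi-Freeness with Amalgamation}

We use bimodules $\X=\X_0\oplus\mathring\X$ of two kinds, and write $p$ for the projection onto $\X_0$.
\begin{itemize}
\item In the \emph{algebraic case}, $B$ is a unital algebra, $\X_0=B$, and $\mathring\X$ is a $B$-$B$-bimodule.
\item In the \emph{Hilbert case}, $B$ is a von Neumann algebra, $\X_0=L^2(B)$ is its standard form, and $\mathring\X$ is a Hilbert space with commuting normal left and right actions of $B$. Operators are bounded, direct sums are completed, and $\otimes_B$ is the relative tensor product. This product is associative, has unit $L^2(B)$, and is functorial for bounded module maps (see \cite[Section IX.3]{T}).
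\end{itemize}
Let $L_b$ and $R_b$ denote the two actions.
The algebra $\cL_\ell(\X)$ of \emph{left operators} is the commutant of all $R_b$, and the algebra $\cL_r(\X)$ of \emph{right operators} is the commutant of all $L_b$.
In both cases the two actions on $\X_0$ are each other's commutants.
We may therefore define $E(T)\in B$ by $pT|_{\X_0}=L_{E(T)}$ for a left operator $T$, and by $pT|_{\X_0}=R_{E(T)}$ for a right operator $T$.
In the algebraic case $E$ extends to all linear operators by $E(T)=pT1_B$.

\begin{cons}
\label{cons:freeproduct}
Call a finite, possibly empty, string $v$ of labels \emph{reduced} if consecutive entries differ.
The free product of countably many copies of $\X$ is
\[
\F=\bigoplus_{v\text{ reduced}}\F_v,\qquad\F_\emptyset=\X_0,\qquad\F_v=\mathring\X^{\otimes_B|v|}.
\]
If $v$ does not begin with $i$, then $\F_v\oplus\F_{iv}=\X\otimes_B\F_v$.
For a left operator $T$, let $\lambda_i(T)$ act as $T\otimes1$ on each of these spaces.
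For a right operator $T$, let $\rho_i(T)$ act as $1\otimes T$ on $\F_v\oplus\F_{vi}=\F_v\otimes_B\X$ whenever $v$ does not end with $i$.
Then $\lambda_i$ and $\rho_i$ are homomorphisms into $\cL_\ell(\F)$ and $\cL_r(\F)$, with $\lambda_i(L_b)=L_b$ and $\rho_i(R_b)=R_b$.
In the Hilbert case they are normal $*$-homomorphisms.

If $i\ne j$, then $\F$ is the direct sum of the spaces $\X\otimes_B\F_v\otimes_B\X$, where $v$ neither begins with $i$ nor ends with $j$.
On these spaces $\lambda_i$ acts on the first factor and $\rho_j$ on the last, so their ranges commute.

Given homomorphisms $l:C\to\cL_\ell(\X)$ and $r:D\to\cL_r(\X)$, words act on $\F$ by $c^{(i)}=\lambda_i(l(c))$ and $d^{(i)}=\rho_i(r(d))$.
We also write $p$ for the projection of $\F$ onto $\X_0$.
\end{cons}

Recall from \cite[Section 3]{CNS} that a \emph{$B$-$B$-non-commutative probability space} is a unital algebra $\mathcal A$ containing commuting unital copies $\{L_b\}$ and $\{R_b\}$ of $B$ and $B^{\op}$, with a unital linear map $E:\mathcal A\to B$ such that $E(L_bR_{b'}T)=bE(T)b'$ and $E(TL_b)=E(TR_b)$.
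The linear operators on an algebraic bimodule $\X$ give an example, and $\mathcal A_\ell$ and $\mathcal A_r$ are defined as in that example.
A \emph{pair of $B$-faces} consists of a subalgebra of $\mathcal A_\ell$ containing all $L_b$ and a subalgebra of $\mathcal A_r$ containing all $R_b$.
A family of such pairs is \emph{bi-free over $B$} if each can be represented by left and right operators on a bimodule so that the left and right representations on the free product of these bimodules reproduce the joint $E$-distribution.

Homomorphisms $l_i:C\to\mathcal A_\ell$ and $r_i:D\to\mathcal A_r$, not necessarily unital, form a \emph{bi-free, identically distributed sequence over $B$} if the pairs of $B$-faces they generate are bi-free over $B$, and the value of $E$ on any product of elements $l_i(c),r_i(d),L_b,R_b$ with a single index $i$ is independent of $i$.

\section{Factorizing Moment Functions}
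\label{sec:factorizing}

\subsection{Reduction to a Single Pair}

Let $\cC$ and $\cD$ be algebras with linear maps $E_\ell:\cC\to\cC$ and $E_r:\cD\to\cD$.

\begin{defn}
A function $\Phi$ from words in $(\cC,\cD)$ to an algebra is \emph{factorizing} if the following hold, where $x$ and $y$ may be empty in (F1) and (F2).
\begin{enumerate}[label=(F\arabic*)]
\item $\Phi(xc^{(i)}d^{(j)}y)=\Phi(xd^{(j)}c^{(i)}y)$ for $c\in\cC$, $d\in\cD$, and $i\ne j$.
\item If the label $i$ occurs in neither $x$ nor $y$, then for all $c_1,\dots,c_m\in\cC$ and every label $j$,
\[
\Phi(xc_1^{(i)}\cdots c_m^{(i)}y)=\Phi(xE_\ell(c_1\cdots c_m)^{(j)}y).
\]
The same holds for $\cD$ and $E_r$.
\item If all letters of $w$ carry one label, which does not occur in $x$, then $\Phi(xw)=\Phi(x)\Phi(w)$.
\end{enumerate}
\end{defn}

The next proof removes interval blocks one at a time, as in \cite{KS} and \cite[Section 5]{CNS}.

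\begin{lem}
\label{lem:reduction}
For each word $w$ there is an expression of $\Phi(w)$ as a linear combination of products $\Phi(w_1)\cdots\Phi(w_m)$ which is valid for all planar factorizing $\Phi$.
Here each $w_k$ uses only the label $1$, and its left (respectively right) letters are obtained from those of $w$ by taking products and applying $E_\ell$ (respectively $E_r$).
In particular, two planar factorizing functions that agree on words with the single label $1$ are equal.
\end{lem}

\begin{proof}
By Lemma \ref{lem:mobius} we may assume that $w=a^\e$ with $\ker\e\in BNC(\chi)$.
We induct on the number of blocks.
If there is one block, its label may be changed to $1$.
Otherwise choose a block $V$ that is a $\chi$-interval.

\underline{\textit{Case 1: $\chi$ is constant on $V$.}}
Any letter outside $V$ that lies between two letters of $V$ is on the opposite side and has a different label.
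By (F1) we can make the letters of $V$ adjacent without changing the order of the letters under $\prec_\chi$.
By (F2) we can then replace them by one letter, to which we give the label of a $\prec_\chi$-neighbour of $V$.
The new kernel is bi-non-crossing and has one block fewer.

\underline{\textit{Case 2: $\chi$ is not constant on $V$.}}
Now $V$ consists of a final segment of the left letters and a final segment of the right letters.
Hence a letter outside $V$ that comes after a letter of $V$ is on the side opposite to that letter.
By (F1) we can move the letters of $V$ to the end of the word.
Apply (F3), and then the inductive hypothesis to both factors.
\end{proof}

\subsection{Queue Models and Free Products}

The invariance of free products comes from a more general construction.
We name it after the double-ended queues that Mastnak and Nica used in \cite{MN} to describe left and right operators on Fock space.

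\begin{defn}
Let $H_0,H_1,\dots$ be vector spaces.
The associated \emph{queue model} is $\F=\bigoplus_v\F_v$, where $v$ runs over reduced strings and $\F_v$ is a copy of $H_{|v|}$.
Let $T=(T_k)_{k\ge0}$, where $T_k$ is an operator on $H_k\oplus H_{k+1}$.
Then $\lambda_i(T)$ acts as $T_{|v|}$ on $\F_v\oplus\F_{iv}$ when $v$ does not begin with $i$, and $\rho_i(T)$ acts as $T_{|v|}$ on $\F_v\oplus\F_{vi}$ when $v$ does not end with $i$.
We write $p$ for the projection onto $\F_\emptyset=H_0$, and $Q_i$ for the projection onto the sum of those $\F_v$ for which $i$ does not occur in $v$.
\end{defn}

Construction \ref{cons:freeproduct} is the case $H_k=\mathring\X^{\otimes_Bk}$, with $T_k=T\otimes1$ or $T_k=1\otimes T$.

\begin{prop}
\label{prop:queueplanar}
In a queue model, let a left letter $T^{(i)}$ act as $\lambda_i(T)$ and a right letter $T^{(i)}$ act as $\rho_i(T)$.
Then $w\mapsto pw|_{H_0}$ is planar.
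\end{prop}

\begin{proof}
Extend an $N\times N$ magic unitary by setting $u_{ij}=\delta_{ij}$ if $\max(i,j)>N$.
For strings of equal length $k$, put $u_{v'v}=u_{v'_1v_1}\cdots u_{v'_kv_k}$.
This vanishes if $v$ is reduced and $v'$ is not.
Writing $\zeta_v$ for the copy in $\F_v$ of $\zeta\in H_{|v|}$, define on the algebraic direct sum
\[
\beta(\zeta_v)=\sum_{v'}\zeta_{v'}\otimes u_{v'v}.
\]
Suppose $v$ does not begin with $j$.
For $\zeta\in H_{|v|}\oplus H_{|v|+1}$, let $\zeta_{j|v}$ be its copy in $\F_v\oplus\F_{jv}$.
Since $\sum_iu_{ij}=1$, and $u_{ij}u_{v'v}=0$ when $v'$ begins with $i$,
\[
\beta(\zeta_{j|v})=\sum_{i,v':\ iv'\text{ reduced}}\zeta_{i|v'}\otimes u_{ij}u_{v'v}.
\]
As $u_{i'j}u_{ij}=\delta_{ii'}u_{ij}$, we obtain the first of the identities
\begin{equation}
\label{eq:intertwine}
\beta\lambda_j(T)=\sum_i(\lambda_i(T)\otimes L_{u_{ij}})\beta,\qquad
\beta\rho_j(T)=\sum_i(\rho_i(T)\otimes R_{u_{ij}})\beta,
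\end{equation}
where $L$ and $R$ denote left and right multiplication.
The second is symmetric.

Apply these identities repeatedly to $a^\e\xi$ with $\xi\in H_0$, and then apply $p\otimes1$.
Since $\beta(\xi)=\xi\otimes1$ and $(p\otimes1)\beta(\eta)=p\eta\otimes1$, the result is \eqref{eq:invariance} for $f(\e)=pa^\e\xi$.
Now apply linear functionals and Lemma \ref{lem:banica}.
\end{proof}

\begin{prop}
\label{prop:productfactorizes}
In either case of Construction \ref{cons:freeproduct}, let $l:\cC\to\cL_\ell(\X)$ and $r:\cD\to\cL_r(\X)$ be homomorphisms such that
\begin{equation}
\label{eq:compatible}
l(E_\ell(c))=L_{E(l(c))}\qquad\text{and}\qquad r(E_r(d))=R_{E(r(d))}
\end{equation}
for all $c\in\cC$ and $d\in\cD$.
Then $w\mapsto pw|_{\X_0}$ is planar and factorizing.
\end{prop}

\begin{proof}
Planarity and (F1) have been shown.
The projection $Q_i$ commutes with every letter whose label is not $i$, and $pQ_i=Q_ip=p$.
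Property (F2) follows because $Q_i\lambda_i(T)Q_i=L_{E(T)}Q_i$ and $Q_i\rho_i(T)Q_i=R_{E(T)}Q_i$.
If $w$ has the single label $i$, then $w\X_0\subseteq\F_\emptyset\oplus\F_i$.
Thus $Q_iwp=pwp$, which gives (F3).
\end{proof}

\section{Bi-Free Products over a Correspondence}
\label{sec:dilation}

\subsection{Pairs of Faces over a Correspondence}

By a \emph{correspondence} $(B_\ell,H_0,B_r)$ we mean two von Neumann algebras with commuting normal unital representations on a Hilbert space $H_0$.
The representations need not be faithful.

\begin{defn}
\label{defn:pair}
A \emph{pair of faces $(\cC,K,\cD)$ over $(B_\ell,H_0,B_r)$} consists of von Neumann algebras $\cC\supseteq B_\ell$ and $\cD\supseteq B_r$, normal unital conditional expectations $E_\ell:\cC\to B_\ell$ and $E_r:\cD\to B_r$, and normal unital representations of $\cC$ and $\cD$ on a Hilbert space $K\supseteq H_0$, such that:
\begin{enumerate}[label=(\roman*)]
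\item the actions of $B_\ell$ and $B_r$ on $K$ extend those on $H_0$;
\item on $K$, the algebra $\cC$ commutes with $B_r$, and $\cD$ commutes with $B_\ell$;
\item the projection $P$ onto $H_0$ satisfies $Pc\xi=E_\ell(c)\xi$ and $Pd\xi=E_r(d)\xi$ for $c\in\cC$, $d\in\cD$, and $\xi\in H_0$.
\end{enumerate}
\end{defn}

There is no evident free product of copies of $K$.
Its two sides are modules over unrelated algebras, so one cannot form relative tensor powers of $K\ominus H_0$.

\subsection{Dilation to a Single von Neumann Algebra}

We will use the following form of the Stinespring construction.
If $W$ carries a normal unital representation of $B_r$, let $\cD\otimes_{B_r}W$ be the Hausdorff completion of the algebraic tensor product for
\[
\langle d\otimes\eta,d'\otimes\eta'\rangle=\langle E_r(d'^*d)\eta,\eta'\rangle.
\]
It carries commuting normal representations of $\cD$, on the first factor, and of the commutant of $B_r$ in $\mathcal B(W)$, on the second.
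It contains $W=1\otimes W$ with the original actions of $B_r$ and of that commutant, and the compression of $d\in\cD$ to $W$ is $E_r(d)$.
The same construction applies to $\cC$ and $E_\ell$.

\begin{thm}
\label{thm:dilation}
Let $(\cC,K,\cD)$ be a pair of faces over $(B_\ell,H_0,B_r)$.
For a sufficiently large set $S$, put
\[
B=B_\ell\oplus\big(B_r^{\op}\ootimes\mathcal B(\ell^2(S))\big).
\]
Then there are a Hilbert bimodule $\X=L^2(B)\oplus\mathring\X$ and normal, possibly non-unital, $*$-homomorphisms $l:\cC\to\cL_\ell(\X)$ and $r:\cD\to\cL_r(\X)$ satisfying \eqref{eq:compatible}.
Moreover, $K$ embeds isometrically in $\X$ in such a way that $l(c)$, $r(d)$, and $p$ restrict to $c$, $d$, and $P$.
\end{thm}

\begin{proof}
Let $B_r$ act on $W=L^2(B_r^{\op})\otimes\ell^2(S)$ through the right action of $B_r^{\op}$.
Choose $S$ so large that $H_0$ can be identified with a $B_r$-submodule of $W$.
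The commutant of $B_r$ on $W$ is $B_1=B_r^{\op}\ootimes\mathcal B(\ell^2(S))$.
Extending the action of $B_\ell$ on $H_0$ by zero gives a normal $*$-homomorphism $\theta:B_\ell\to B_1$.

Put
\[
X=\cC\otimes_{B_\ell}L^2(B_\ell),\qquad Y=\cD\otimes_{B_r}W,\qquad Z=K\ominus\overline{\operatorname{span}}\,\cD H_0.
\]
The space $Z$ is invariant under $\cD$ and under $B_\ell$.
By Definition \ref{defn:pair}(iii), the map $d\otimes\xi\mapsto d\xi$ is a unitary from $\theta(1)Y$ onto $\overline{\operatorname{span}}\,\cD H_0$.
It intertwines the actions of $\cD$.
It also carries $\theta(s)$ to $s$ for $s\in B_\ell$, because $B_\ell$ commutes with $\cD$.
We use it to identify
\[
K=Z\oplus\theta(1)Y\subseteq Z\oplus Y.
\]
The projection of $Z\oplus Y$ onto $W$ vanishes on $Z$ and commutes with $\theta(1)$ on $Y$.
Hence it maps $K$ onto $\theta(1)W=H_0$, and restricts to $P$.

Let $\Lambda$ be the conjugate Hilbert space of $\ell^2(S)$, so that $B_1^{\op}=B_r\ootimes\mathcal B(\Lambda)$.
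Tensoring with $\Lambda$ turns any normal representation of $B_r$ into a right $B_1$-module, and $W\otimes\Lambda=L^2(B_1)$.
Define
\[
\X=X\ \oplus\ (Z\otimes\Lambda)\ \oplus\ (Y\otimes\Lambda).
\]
The three summands are, in order, a $B_\ell$-$B_\ell$-bimodule, a $B_\ell$-$B_1$-bimodule, and a $B_1$-$B_1$-bimodule.
Thus $\X$ is a Hilbert bimodule over $B=B_\ell\oplus B_1$, and it contains $L^2(B)=L^2(B_\ell)\oplus(W\otimes\Lambda)$ as a sub-bimodule.

Let $l(c)$ act as $c$ on $X$, as $c\otimes1$ on $K\otimes\Lambda$, and as zero on $(1-\theta(1))Y\otimes\Lambda$.
This is a left operator, since $\cC$ commutes with $B_r$ on $K$.
Let $r(d)$ act as zero on $X$ and as $d\otimes1$ on $(Z\oplus Y)\otimes\Lambda$.
This is a right operator, since $\cD$ preserves both $Z$ and $Y$, commutes with $B_\ell$ on $Z$, and commutes with $B_1$ on $Y$.
For any unit vector $\delta\in\Lambda$, the subspace $K\otimes\delta$ is the required copy of $K$.

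It remains to verify \eqref{eq:compatible}.
By construction,
\[
l(s)=L_{(s,\theta(s))}\quad(s\in B_\ell)\qquad\text{and}\qquad r(t)=R_{(0,\,t^{\op}\otimes1)}\quad(t\in B_r).
\]
It therefore suffices to show that $pl(c)=l(E_\ell(c))$ and $pr(d)=r(E_r(d))$ on $L^2(B)$.
The second equality is the compression property of $Y$.
The first holds on $L^2(B_\ell)$ by the compression property of $X$, and on $H_0\otimes\Lambda$ by Definition \ref{defn:pair}(iii).
On $(W\ominus H_0)\otimes\Lambda$ both of its sides vanish.
\end{proof}

The use of different Hilbert spaces at different places in a reduced word goes back to the conditionally free product \cite{BLS} and to free products of completely positive maps \cite{Boca}.
Here the summand $Z$ marks the place where a word passes from $B_\ell$ to $B_1$.

\begin{cor}
\label{cor:power}
For every pair of faces $(\cC,K,\cD)$ over a correspondence there is a unique planar factorizing function $\Phi$, with values in $\mathcal B(H_0)$, such that $\Phi(w)=Pw|_{H_0}$ for all words with the single label $1$.
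It is given by $\Phi(w)=pw|_{H_0}$, where $w$ acts on the free product of copies of the bimodule in Theorem \ref{thm:dilation}.
\end{cor}

\begin{proof}
By Proposition \ref{prop:productfactorizes}, $w\mapsto pw|_{L^2(B)}$ is planar and factorizing.
If $w$ has the single label $1$, this operator preserves $H_0$ and restricts there to $Pw$.
By Lemma \ref{lem:reduction} it preserves $H_0$ for every $w$.
The same lemma gives uniqueness.
\end{proof}

We call $\Phi$ the \emph{bi-free power} of $(\cC,K,\cD)$.

\begin{rem}
\label{rem:unital}
For a unit vector $\xi\in H_0$, the function $w\mapsto\langle\Phi(w)\xi,\xi\rangle$ also has a free product model with \emph{unital} $*$-homomorphisms, and so it is a state.
Indeed, write $l(1)=L_e$ and $r(1)=R_f$ for projections $e,f\in B$.
The subspace $L_eR_f\F$ contains $H_0$ and is invariant under all letters.
Take $S$ infinite and so large that $\ell^2(S)$ carries unital representations $\sigma$ of $\cC$ and $\sigma'$ of $\cD^{\op}$.
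Tensor $B$ with $\mathcal B(\ell^2(S))$ and $\X$ with the standard form of this factor, and put
\[
l'(c)=l(c)\otimes1+L_{(1-e)\otimes\sigma(c)},\qquad r'(d)=r(d)\otimes1+R_{(1-f)\otimes\sigma'(d)}.
\]
These are unital $*$-homomorphisms into the left and right operators.
The added terms vanish on the amplification of $L_eR_f\F$, so the moments at $\xi\otimes\xi'$ are unchanged for any unit vector $\xi'$.
The new algebra is isomorphic to $(B_\ell\oplus B_r^{\op})\ootimes\mathcal B(\ell^2(S))$.
\end{rem}

\section{The Tail of an Exchangeable State}
\label{sec:tail}

Throughout this section $\varphi$ is an exchangeable state with GNS space $(H,\Omega)$.
We identify elements of $\fA$ with their images and write $\omega=\langle\,\cdot\,\Omega,\Omega\rangle$.
The group $S_\infty$ of finitely supported permutations of $\N$ acts on $H$ by unitaries $U_g$ that permute the labels and fix $\Omega$.
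Put $g\cdot x=U_gxU_g^*$.
Let $H_0$ be the space of fixed vectors and $P$ the projection onto it.

\subsection{The Tail Expectation}

For finite $F\subset\N$, let $\cN_F\subseteq\mathcal B(H)$ be the commutant of those $U_g$ for which $g$ fixes $F$ pointwise.
Then $g\cdot\cN_F=\cN_{g(F)}$, and for $x\in\cN_F$ the operator $g\cdot x$ depends only on $g|_F$.
The $*$-algebra $\cN=\bigcup_F\cN_F$ contains $\fA$.
The following lemma adapts the construction of \cite[Section 5.1]{DKW}.

\begin{lem}
\label{lem:theta}
If $x\in\cN_F$ and $g_m(i)\to\infty$ for each $i\in F$, then $g_m\cdot x$ converges weakly to an operator $\Theta(x)$ depending only on $x$.
Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\Theta:\cN\to\cN_\emptyset$ is an $S_\infty$-invariant conditional expectation, and it is normal on each $\cN_F$;
\item $\Theta(x)\xi=Px\xi$ for $\xi\in H_0$;
\item if $x\in\cN_F$, $y,z\in\cN_G$, and $F\cap G=\emptyset$, then $\omega(zxy)=\omega(z\Theta(x)y)$ and $\Theta(zxy)=\Theta(z\Theta(x)y)$.
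\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in\cN_F$ and $y,z\in\cN_G$, where $F$ and $G$ are arbitrary finite sets.
If $g(F)$ and $g'(F)$ both miss $G$, there is an $h\in S_\infty$ fixing $G$ pointwise with $hg|_F=g'|_F$.
Hence $\omega(z(g\cdot x)y)$ takes the same value for all such $g$.
Since $\cN\Omega$ is dense and $\|g\cdot x\|=\|x\|$, the limit exists and
\begin{equation}
\label{eq:theta}
\omega(z\Theta(x)y)=\omega(z(g\cdot x)y)\qquad\text{whenever }g(F)\cap G=\emptyset.
\end{equation}
This gives invariance, normality on $\cN_F$, and the first identity in (iii).
Each $U_h$ commutes with $g_m\cdot x$ for large $m$, so $\Theta(x)\in\cN_\emptyset$.
Clearly $\Theta$ is unital, positive, and $\cN_\emptyset$-bilinear.
Part (ii) holds because $\Theta(x)$ preserves $H_0$ and $P(g\cdot x)P=PxP$.

For the second identity in (iii), take $y',z'\in\cN_{G'}$ and choose $g$ with $g(F\cup G)\cap G'=\emptyset$.
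Then
\begin{align*}
\omega(z'\Theta(zxy)y')&=\omega(z'(g\cdot z)(g\cdot x)(g\cdot y)y')\\
&=\omega(z'(g\cdot z)\Theta(x)(g\cdot y)y')=\omega(z'\Theta(z\Theta(x)y)y').\qedhere
\end{align*}
\end{proof}

\subsection{The Tail Correspondence}

For the rest of this section, assume also that $\varphi$ is cross-commuting.
Let $\fA_\ell$ and $\fA_r$ be the algebras generated by all $C^{(i)}$ and by all $D^{(i)}$, respectively.

\begin{defn}
The \emph{left and right tail algebras} of $\varphi$ are $\T_\ell=\Theta(\fA_\ell)''$ and $\T_r=\Theta(\fA_r)''$.
We set
\[
\cC=W^*(\T_\ell,C^{(1)}),\qquad\cM_\ell=\bigcup_{F\text{ finite}}W^*(\T_\ell,C^{(i)}:i\in F),
\]
and define $\cD$ and $\cM_r$ in the same way from $\T_r$ and the $D^{(i)}$.
Words in $(\cC,\cD)$ act on $H$ by $a^{(i)}=(1\ i)\cdot a$.
\end{defn}

\begin{lem}
\label{lem:tails}
We have $\Theta(\cM_\ell)=\T_\ell$ and $\Theta(\cM_r)=\T_r$.
Furthermore, $\T_\ell$ commutes with $\cM_r$, $\T_r$ commutes with $\cM_\ell$, and $\cC^{(i)}$ commutes with $\cD^{(j)}$ for $i\ne j$.
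\end{lem}

\begin{proof}
By Lemma \ref{lem:theta}, for any $x,y,z\in\cN$ there is a $g$ with $\Theta(z\Theta(x)y)=\Theta(z(g\cdot x)y)$.
Using this repeatedly, we see that $\Theta$ maps $\alg(\fA_\ell,\Theta(\fA_\ell))$ into $\Theta(\fA_\ell)$.
Normality on each $\cN_F$ now gives $\Theta(\cM_\ell)=\T_\ell$.

An element of $\Theta(\fA_\ell)$ is a weak limit of elements of $\fA_\ell$ whose labels tend to infinity.
It therefore commutes with each $D^{(j)}$, and so with $\fA_r''\supseteq\cM_r$.
The statements with the sides exchanged are proved in the same way, and the last claim follows.
\end{proof}

Thus $(\T_\ell,H_0,\T_r)$ is a correspondence, the \emph{tail correspondence} of $\varphi$.
Let $E_\ell$ and $E_r$ be the restrictions of $\Theta$ to $\cC$ and $\cD$.
Let $K$ be the smallest closed subspace that contains $H_0$ and is invariant under $\cC$ and $\cD$.
By Lemmata \ref{lem:theta} and \ref{lem:tails}, $(\cC,K,\cD)$ is a pair of faces over the tail correspondence.
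We call it the \emph{tail pair}.

\begin{prop}
\label{prop:thetaplanar}
The function $w\mapsto\Theta(w)$ on words in $(\cC,\cD)$ is factorizing.
If $\varphi$ is quantum bi-exchangeable, then it is also planar.
\end{prop}

\begin{proof}
Lemma \ref{lem:tails} gives (F1), and Lemma \ref{lem:theta} gives (F2) and (F3).

Suppose $\varphi$ is planar.
By invariance, $\Theta(a^\e)$ depends on $\e$ only through $\ker\e$, so we must check \eqref{eq:mobius}.
Both sides are linear and normal in each $a_k$ separately.
We may thus assume that each left letter $a_k$ is a product of elements of $C^{(1)}$ and of factors $\Theta(x)$, where $x$ is a word in left letters from $C$.
Inserting a unit if necessary, we assume that there is at least one factor from $C^{(1)}$.
We make the corresponding assumption on the right letters.

Fix words $y,z$ in $(C,D)$.
Relabel the words $x$ occurring in the various factors $\Theta(x)$ so that they share no labels with one another or with $y$ and $z$.
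Let $G$ be the set of all labels of $y$, $z$, and these words.
If $\e$ avoids $G$, then Lemma \ref{lem:theta}(iii) gives
\[
\omega(z\Theta(a^\e)y)=\omega(za^\e y),
\]
and it allows us to replace the factors $\Theta(x)$ on the right by $x$, one at a time.
What results is the value of $\varphi$ on a word in $(C,D)$ whose labels are as in Lemma \ref{lem:substitution}.
Hence $\e\mapsto\omega(z\Theta(a^\e)y)$ agrees with a planar function on the $\e$ that avoid $G$.
Every kernel occurs among these $\e$, so the function is planar.
Since the functionals $\omega(z\,\cdot\,y)$ separate points, the proof is complete.
\end{proof}

\subsection{A Canonical $B$-$B$-Non-Commutative Probability Space}

\begin{cons}
\label{cons:triangular}
Let
\[
\T=\begin{pmatrix}\T_\ell&H_0\\0&\T_r^{\op}\end{pmatrix}\quad\subseteq\quad\X_\varphi=\begin{pmatrix}\cM_\ell&H\\0&\cM_r^{\op}\end{pmatrix},
\]
with elements written as triples.
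Matrix multiplication gives the formulas
\[
(s,\xi,t)(x,\eta,y)=(sx,\ s\eta+y\xi,\ yt),\qquad(x,\eta,y)(s,\xi,t)=(xs,\ x\xi+t\eta,\ ty)
\]
for $(s,\xi,t)\in\T$ and $(x,\eta,y)\in\X_\varphi$, where the products on the right are taken in $\mathcal B(H)$.
By the commutation relations in Lemma \ref{lem:tails}, these make $\T$ an algebra with unit $(1,0,1)$, and $\X_\varphi$ a $\T$-$\T$-bimodule.
By Lemmata \ref{lem:theta} and \ref{lem:tails}, the map $p(x,\eta,y)=(\Theta(x),P\eta,\Theta(y))$ is a bimodule projection onto $\T$.
Thus $\X_\varphi=\T\oplus\ker p$, and the linear operators on $\X_\varphi$ form a $\T$-$\T$-non-commutative probability space.

For $c\in\cM_\ell$ and $d\in\cM_r$, define
\[
\widehat c\,(x,\eta,y)=(cx,c\eta,0),\qquad\widehat d\,(x,\eta,y)=(0,d\eta,dy).
\]
These formulas define homomorphisms into $\cL_\ell(\X_\varphi)$ and $\cL_r(\X_\varphi)$, and
\begin{equation}
\label{eq:hat}
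\widehat s=L_{(s,0,0)}\quad(s\in\T_\ell),\qquad\widehat t=R_{(0,0,t)}\quad(t\in\T_r).
\end{equation}
Let $\widehat C_i$ be the algebra generated by the image of $\cC^{(i)}$ and all $L_b$, and let $\widehat D_i$ be generated by the image of $\cD^{(i)}$ and all $R_b$.
Each $(\widehat C_i,\widehat D_i)$ is a pair of $\T$-faces.
The group $S_\infty$ acts entrywise on $\X_\varphi$ by bimodule automorphisms that fix $\T$, commute with $p$, and permute these pairs.
In particular, the pairs are identically distributed.
\end{cons}

\section{The Bi-Free de Finetti Theorem}
\label{sec:definetti}

\subsection{Equivalence of Quantum Bi-Exchangeability and Bi-Freeness with Amalgamation}

\begin{thm}
\label{thm:main}
Let $C$ and $D$ be unital C$^*$-algebras.
For a state $\varphi$ on $\fA$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The state $\varphi$ is quantum bi-exchangeable and cross-commuting.
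\item The state $\varphi$ is exchangeable and cross-commuting, and the pairs $(\widehat C_i,\widehat D_i)$ of Construction \ref{cons:triangular} are bi-free with amalgamation over $\T$.
\item There are a unital algebra $B$, a unital linear functional $\psi$ on $B$, and a bi-free, identically distributed sequence $(l_i,r_i)$ over $B$ such that $\varphi(w)=\psi(E(w))$ for all words $w$, where $c^{(i)}=l_i(c)$ and $d^{(i)}=r_i(d)$ on the right.
\item There are a von Neumann algebra $B$, a Hilbert bimodule $\X=L^2(B)\oplus\mathring\X$, unital $*$-homomorphisms $l:C\to\cL_\ell(\X)$ and $r:D\to\cL_r(\X)$, and a unit vector $\xi\in L^2(B)$ such that $\varphi(w)=\langle w\xi,\xi\rangle$ for all words $w$, where $c^{(i)}=\lambda_i(l(c))$ and $d^{(i)}=\rho_i(r(d))$ on the right.
\end{enumerate}
In \textup{(iv)} one may take $B=(\T_\ell\oplus\T_r^{\op})\ootimes\mathcal B(\ell^2(S))$ for some set $S$.
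\end{thm}

\begin{proof}
(i)$\Rightarrow$(iv).
By Proposition \ref{prop:thetaplanar} and Lemma \ref{lem:theta}(ii), $w\mapsto\Theta(w)|_{H_0}$ has the defining properties of the bi-free power $\Phi$ of the tail pair.
Hence $\varphi(w)=\langle\Phi(w)\Omega,\Omega\rangle$, and Corollary \ref{cor:power} and Remark \ref{rem:unital} give (iv) with the stated algebra.

(iv)$\Rightarrow$(i).
Cross-commutation was noted in Construction \ref{cons:freeproduct}, and planarity is Proposition \ref{prop:queueplanar}.

(i)$\Rightarrow$(ii).
Let $\F$ be the algebraic free product of copies of $\X_\varphi$.
Represent the $i$-th pair on the $i$-th copy after conjugating it by the transposition $(1\ i)$.
Words in $(\cC,\cD)$ now act on two bimodules: on $\X_\varphi$ as in Construction \ref{cons:triangular}, and on $\F$ through $l(c)=\widehat c$ and $r(d)=\widehat d$.
We must show that any product of letters and of operators $L_b,R_b$ has the same expectation in both.

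First consider the two functions $w\mapsto pw|_\T$, whose values are linear operators on $\T$.
The one coming from $\F$ is planar and factorizing by Proposition \ref{prop:productfactorizes}, since \eqref{eq:hat} gives \eqref{eq:compatible}.
The one coming from $\X_\varphi$ is
\[
(s,\xi,t)\mapsto(\Theta(w)s,\ \Theta(w)\xi,\ \Theta(w)t),
\]
where the first entry is replaced by $0$ if $w$ has a right letter, and the third by $0$ if $w$ has a left letter.
It is planar and factorizing by Proposition \ref{prop:thetaplanar}.
The two functions agree on words with the single label $1$, so they are equal by Lemma \ref{lem:reduction}.

It remains to include the operators $L_b$ and $R_b$.
Put $e=(1,0,0)$ and $f=(0,0,1)$, and identify $\xi\in H_0$ with $(0,\xi,0)$.
Let $x$, $y$, and $w$ denote possibly empty words, where $x$ has only left letters and $y$ has only right letters.
In either bimodule, a left letter $c$ commutes with all $R_b$ and satisfies $c=L_ecL_e$, while a right letter $d$ commutes with all $L_b$ and satisfies $d=R_fdR_f$.
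Consequently right letters annihilate $xe$, and left letters annihilate $yf$.
Moreover, for $b=(s,\xi,t)$ and $\eta\in H_0$, \eqref{eq:hat} gives
\begin{align*}
L_b\,xe&=sxe,&L_b\,w\eta&=sw\eta,&L_b\,yf&=y\xi+ytf,\\
R_b\,xe&=xse+x\xi,&R_b\,w\eta&=tw\eta,&R_b\,yf&=tyf,
\end{align*}
where $s$ and $t$ are read as a left and a right letter with label $1$.
Thus any product of letters and of operators $L_b,R_b$, applied to $1=e+f$, is a sum of vectors of the forms $xe$, $w\eta$, and $yf$, and the formal sum is the same in both bimodules.
By the previous paragraph, $p$ takes the same value on corresponding terms.
This proves (ii).

(ii)$\Rightarrow$(iii).
Take $B=\T$, and let $h=(1,\Omega,1)$, which has inverse $(1,-\Omega,1)$.
Let $l_i(c)$ and $r_i(d)$ be the operators of Construction \ref{cons:triangular} attached to $c^{(i)}$ and $d^{(i)}$, conjugated by $T\mapsto R_h^{-1}TR_h$.
This conjugation fixes left operators and preserves $\widehat D_i$, so $(l_i,r_i)$ is a bi-free, identically distributed sequence.
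Let $\psi(b)$ be the inner product of the middle entry of $bh$ with $\Omega$.
Then $\psi(1)=1$.
If $\widehat w$ denotes a word before conjugation, then $E(R_h^{-1}\widehat wR_h)=p(\widehat wh)h^{-1}$, and $\psi$ maps this element to $\langle Pw\Omega,\Omega\rangle=\varphi(w)$.

(iii)$\Rightarrow$(i).
This is the direction proved in \cite{FW}.
Cross-commutation holds in any free product model.
By \cite[Theorem 7.1.4]{CNS}, $E(a^\e)$ equals the right side of \eqref{eq:mobius} with $f(\pi)$ replaced by the moment $\mathcal E_\pi$ of the letters, which is computed by nested applications of $E$ to the blocks of $\pi$.
Only $\pi\le\e$ contribute, and for these $\mathcal E_\pi$ is independent of $\e$ by identical distribution.
Hence $\varphi$ is planar.
\end{proof}

\subsection{Uniqueness and Extreme Points}

Let $\mathcal S$ be the convex set of states described by Theorem \ref{thm:main}.
We now parametrize $\mathcal S$, in the spirit of the one-faced classification in \cite{DKW}.

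\begin{defn}
A \emph{presentation} consists of a pair of faces $(\cC,K,\cD)$ over a correspondence, unital $*$-homomorphisms $C\to\cC$ and $D\to\cD$, and a unit vector $\xi\in H_0$.
Its \emph{state} is $w\mapsto\langle\Phi(w)\xi,\xi\rangle$, where $\Phi$ is the bi-free power.
A presentation is \emph{minimal} if:
\begin{enumerate}[label=(M\arabic*)]
\item no proper $E_\ell$-invariant von Neumann subalgebra of $\cC$ contains the image of $C$, and likewise for $\cD$;
\item $\xi$ is cyclic in $K$ for the algebra generated by $\cC$, $\cD$, and $P$;
\item if $a$ lies in $\cC$ or $\cD$ and $\Phi(xa^{(1)}y)=0$ for all words $x,y$ in $(\cC,\cD)$, then $a=0$.
\end{enumerate}
An \emph{isomorphism} of presentations consists of $*$-isomorphisms of the faces and a unitary between the spaces $K$, respecting all of the structure.
\end{defn}

The state of any presentation lies in $\mathcal S$, by Remark \ref{rem:unital}.
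Conversely, the proof of Theorem \ref{thm:main} shows that each $\varphi\in\mathcal S$ is the state of its \emph{tail presentation}, formed from the tail pair and $\Omega$.

\begin{thm}
\label{thm:bijection}
Passing to the tail presentation is a bijection from $\mathcal S$ onto the isomorphism classes of minimal presentations.
\end{thm}

\begin{proof}
We first show that the tail presentation is minimal.
By Lemma \ref{lem:reduction}, a $\Theta$-invariant von Neumann subalgebra of $\cC$ containing $C^{(1)}$ contains $\Theta(\fA_\ell)$, which gives (M1).
The vectors $Pw\Omega=\Theta(w)\Omega$ span a dense subspace of $H_0$.
By the same lemma they can be obtained from $\Omega$ using $\cC$, $\cD$, and $P$, which gives (M2).
Property (M3) holds because $\Omega$ is cyclic in $H$.

Now take any minimal presentation $(\cC,K,\cD,\xi)$, with state $\varphi$.
We must identify it with the tail presentation of $\varphi$, whose left face we denote by $\cC_\varphi$.
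Realize the bi-free power on $\F$ as in Corollary \ref{cor:power}.
The closed span $H$ of the vectors $w\xi$, for words in $(C,D)$, is the GNS space of $\varphi$.
On it, $U_g$ is the restriction of the unitary that permutes the summands $\F_v$.
The fixed vectors in $\F$ are exactly $L^2(B)$.
Hence $p$ preserves $H$ and projects it onto its fixed vectors.

Let $\cC_1$ be the set of $c\in\cC$ such that $H$ reduces $c^{(1)}$ and the restriction $\kappa(c)=c^{(1)}|_H$ lies in $\cC_\varphi$.
This is a von Neumann subalgebra containing the image of $C$.
On $\F$ we have $Q_i\to1$ strongly and $Q_ic^{(i)}Q_i=E_\ell(c)^{(1)}Q_i$, so $c^{(i)}\to E_\ell(c)^{(1)}$ weakly.
Thus $\cC_1$ is $E_\ell$-invariant and $\kappa\circ E_\ell=\Theta\circ\kappa$.
Applying (M1) to both presentations, we find that $\cC_1=\cC$ and $\kappa(\cC)=\cC_\varphi$.
The same holds on the right.

Consequently $H$ is invariant under $p$ and under all words in $(\cC,\cD)$.
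By (M2), $K\subseteq H$.
Since $pw\xi=\Phi(w)\xi\in H_0$, it follows that $pH=H_0$.
Applying (M2) to both presentations identifies $K$ with the space of the tail pair.
Finally, if $\kappa(c)=0$, then every word $xc^{(1)}y$ vanishes on $H\supseteq H_0$, so $c=0$ by (M3).
The same holds on the right, and the presentations are isomorphic.
\end{proof}

\begin{cor}
\label{cor:extreme}
A state $\varphi$ is an extreme point of $\mathcal S$ if and only if, in its tail pair, $\cC$, $\cD$, and $P$ together act irreducibly on $K$.
\end{cor}

\begin{proof}
Suppose they act irreducibly, and let $\varphi'\in\mathcal S$ be dominated by a multiple of $\varphi$.
Then $\varphi'=\langle\,\cdot\,h\Omega,\Omega\rangle$ for a unique positive $h\in\fA'$, and uniqueness forces $h$ to commute with all $U_g$.
Hence $h$ commutes with $\cC$, $\cD$, and $P$, and so it preserves $K$ and is scalar there.
Thus $\varphi'=\varphi$.

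Conversely, let $h$ be a projection on $K$ that commutes with $\cC$, $\cD$, and $P$.
By Lemma \ref{lem:reduction}, its restriction to $H_0$ commutes with every $\Phi(w)$.
So $\varphi$ is the sum of the functionals obtained from $\Phi$ using the vectors $h\Omega$ and $(1-h)\Omega$, each of which is a non-negative multiple of a state in $\mathcal S$.
If $\varphi$ is extreme, there is a $t\ge0$ with $\langle\Phi(w)\Omega,h\Omega\rangle=t\langle\Phi(w)\Omega,\Omega\rangle$ for all words $w$ in $(C,D)$.
Hence $h\Omega=t\Omega$, and $h$ is scalar by (M2).
\end{proof}

\section{Quantum Bi-Exchangeability without Commutation}
\label{sec:queue}

The definition in \cite{FW} imposes no commutation relations.
In this section we show that it describes exactly the queue models.

\subsection{Universality of Queue Models}

\begin{thm}
\label{thm:queue}
A state $\varphi$ on $\fA$ is quantum bi-exchangeable if and only if there are Hilbert spaces $(H_k)_{k\ge0}$, unital representations $l_k$ of $C$ and $r_k$ of $D$ on $H_k\oplus H_{k+1}$, and a unit vector $\xi\in H_0$ such that $\varphi(w)=\langle w\xi,\xi\rangle$ in the queue model, where $c^{(i)}=\lambda_i((l_k(c))_k)$ and $d^{(i)}=\rho_i((r_k(d))_k)$.
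\end{thm}

\begin{proof}
One direction is Proposition \ref{prop:queueplanar}.
For the other, we use the notation $H$, $U_g$, and $\cN_F$ of Section \ref{sec:tail}.
We first sort vectors by the labels on which they depend, as is usual for representations of $S_\infty$ (compare \cite{L}).

Let $Q_i$ be the projection of $H$ onto the closure of $\bigcup_{F\not\ni i}\cN_F\Omega$.
It commutes with $\cN_F$ if $i\notin F$, and $g\cdot Q_i=Q_{g(i)}$.
In particular $Q_j\in\cN_{\{j\}}$, so these projections commute with one another.
The matrix coefficients of $U_{(i\,m)}$ on $\cN\Omega$ are eventually constant in $m$.
The weak limit is self-adjoint, fixes $Q_iH$, and has range in $Q_iH$, so it equals $Q_i$.
Thus, for $i\ne j$ and $x\in\cN$, the vector $Q_iQ_jx\Omega$ is an iterated weak limit of the vectors $U_{(i\,m)}U_{(j\,m')}x\Omega$.
These are fixed by $U_{(i\,j)}$ for large distinct $m$ and $m'$.
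Hence $U_{(i\,j)}Q_iQ_j=Q_iQ_j$.

For finite $F$, let $H(F)$ be the range of $\prod_{i\in F}(1-Q_i)\prod_{i\notin F}Q_i$.
We have just shown that permutations fixing $F$ pointwise act trivially on $H(F)$.
Put $H_k=H(\{1,\dots,k\})$ and $\xi=\Omega$.
For a string $v$ of $k$ distinct labels, let $\iota_v:H_k\to H(\{v_1,\dots,v_k\})$ be the unitary obtained from any $U_g$ with $g(t)=v_t$ for $t\le k$.
If $i\notin F$, then $H(F)\oplus H(F\cup\{i\})$ reduces all letters with label $i$.
So, for $i$ not in $v$, we obtain representations
\[
l_k(c)=(\iota_v\oplus\iota_{iv})^*c^{(i)}(\iota_v\oplus\iota_{iv}),\qquad r_k(d)=(\iota_v\oplus\iota_{vi})^*d^{(i)}(\iota_v\oplus\iota_{vi}).
\]
They do not depend on $i$ or $v$, because $U_g\iota_v=\iota_{g(v)}$.

Define $\iota$ to be $\iota_v$ on each summand $\F_v$ of the queue model for which $v$ has distinct entries.
Then $\iota Q_i=Q_i\iota$.
Moreover, on $\F_v$, the map $\iota$ intertwines a left letter with label $i$ provided $i$ is absent from $v$ or is its first entry, and a right letter with label $i$ provided $i$ is absent from $v$ or is its last entry.

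Both $\varphi$ and the state of the model are planar, so it suffices to compare them on words $a^\e$ with $\ker\e\in BNC(\chi)$.
For each label $i$, insert $Q_i$ immediately before the first letter with that label.
In both systems this leaves the moment unchanged, since $Q_i$ commutes with everything before it and fixes the state vector.

Call a label \emph{open at $k$} if it occurs both in $\{1,\dots,k\}$ and in the $\chi$-interval $\{k+1,\dots,n\}$.
Since $\ker\e$ has no crossings, within this interval no occurrence of an open label lies $\prec_\chi$-between two occurrences of another label.
So $\prec_\chi$ orders the open labels into a string $A_k$.
We claim that after the letters $n,\dots,k+1$ and their inserted projections have been applied to $\xi$, the resulting vector lies in the sum of the $\F_v$ with $v$ a subsequence of $A_k$, and that $\iota$ maps it to the corresponding vector in $H$.

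This is clear for $k=n$.
Suppose it holds for $k$, and that $\chi(k)=\ell$, the other case being symmetric.
Let $i=\e(k)$.
The position $k$ is the least element of the $\chi$-interval $\{k,\dots,n\}$, and every other open label occurs outside this interval.
Hence, if $i$ is open at $k$, it is the first entry of $A_k$, as otherwise there would be a crossing.
Thus $\iota$ intertwines the $k$-th letter on our vector.
Let $A'$ be $A_k$ with $i$ removed if present.
The new vector is supported on subsequences of $iA'$.
If $i$ occurs before position $k$, then $A_{k-1}=iA'$.
Otherwise $A_{k-1}=A'$, and we next apply $Q_i$.
This proves the claim, and the case $k=0$ gives equality of the moments.
\end{proof}

\section{Quantum Rotations and Bi-Free Gaussian Sequences}
\label{sec:freedman}

Freedman showed in \cite{F} that rotation invariant sequences are mixtures of centred Gaussian sequences, and Curran proved the free analogue in \cite{C2}.
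We now derive the bi-free analogue.

\subsection{The Bi-Free Freedman Theorem}

Suppose that the unital C$^*$-algebras $C$ and $D$ are generated by self-adjoint families $(x_\alpha)_{\alpha\in I}$ and $(x_\alpha)_{\alpha\in J}$, with $I\cap J=\emptyset$.
Call a state \emph{quantum bi-rotatable} if \eqref{eq:invariance} holds for all words in these generators and all unitary matrices $u$ with self-adjoint entries in a C$^*$-algebra.

\begin{defn}
Let $\mathring\X$ be a Hilbert bimodule over a von Neumann algebra $B$.
Let $T_\alpha:L^2(B)\to\mathring\X$ be bounded operators that are right $B$-linear for $\alpha\in I$ and left $B$-linear for $\alpha\in J$.
On the full Fock space $\bigoplus_v\mathring\X^{\otimes_B|v|}$, where $v$ now runs over all strings of labels, define
\[
t_\alpha^{(i)}\zeta_v=((T_\alpha\otimes1)\zeta)_{iv}\quad(\alpha\in I),\qquad t_\alpha^{(i)}\zeta_v=((1\otimes T_\alpha)\zeta)_{vi}\quad(\alpha\in J).
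\]
The operators $s_\alpha^{(i)}=t_\alpha^{(i)}+t_\alpha^{(i)*}$, in the state given by a unit vector of $L^2(B)$, form an \emph{operator-valued bi-free Gaussian sequence}.
\end{defn}

\begin{thm}
\label{thm:freedman}
A state $\varphi$ is quantum bi-rotatable and cross-commuting if and only if the variables $x_\alpha^{(i)}$ have the joint distribution of an operator-valued bi-free Gaussian sequence.
\end{thm}

\begin{proof}
Consider a Gaussian sequence, and let $\alpha\in I$, $\alpha'\in J$, and $i\ne j$.
Both products of $t_\alpha^{(i)}$ and $t_{\alpha'}^{(j)}$ are given by $T_\alpha\otimes1\otimes T_{\alpha'}$.
Both products of $t_\alpha^{(i)}$ and $t_{\alpha'}^{(j)*}$ are given by $T_\alpha\otimes1\otimes T_{\alpha'}^*$ on strings ending in $j$, and vanish on other strings.
So the sequence is cross-commuting.
Define $\beta$ as in Proposition \ref{prop:queueplanar}, summing over all strings.
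The identities \eqref{eq:intertwine} hold for the creation operators by definition, and for their adjoints because $\sum_iu_{ij}u_{ik}=\delta_{jk}$.
As before, they imply \eqref{eq:invariance}.

Conversely, let $\varphi$ be quantum bi-rotatable and cross-commuting.
Magic unitaries have self-adjoint entries, so $\varphi$ is planar on words in the generators.
By Lemma \ref{lem:substitution}, it is planar on words whose letters are non-constant monomials.
A unit letter only adds a singleton block to each partition.
By linearity and continuity, $\varphi\in\mathcal S$.

Dilate the tail pair by Theorem \ref{thm:dilation}, and realize the $x_\alpha^{(i)}$ on the resulting free product $\F$, which is a subspace of the full Fock space.
Invariance under a change of sign of one label, together with \eqref{eq:theta}, gives $\Theta(x_\alpha^{(1)})=0$.
By \eqref{eq:compatible}, the operator representing $x_\alpha$ on $\X$ therefore restricts to a map $T_\alpha:L^2(B)\to\mathring\X$, which has the required linearity.
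Let $s_\alpha^{(i)}$ be the associated Gaussian sequence.

For $\alpha\in I$, let $\Pi_j$ be the projection onto the strings that begin with $j$.
For $\alpha\in J$, use the strings that end with $j$ instead.
Checking separately on $\Pi_j\F$ and $(1-\Pi_j)\F$, we find that
\[
(s_\alpha^{(j)}-x_\alpha^{(j)})\eta=t_\alpha^{(j)}\Pi_j\eta-\Pi_jx_\alpha^{(j)}\Pi_j\eta\qquad(\eta\in\F).
\]
This vector lies in the range of $\Pi_j$ and has norm at most $2\|x_\alpha\|\,\|\Pi_j\eta\|$.
Choose disjoint sets of labels $F_i$ of size $m$, and put
\[
y_\alpha^{(i)}=m^{-1/2}\sum_{j\in F_i}x_\alpha^{(j)},\qquad z_\alpha^{(i)}=m^{-1/2}\sum_{j\in F_i}s_\alpha^{(j)}.
\]
Orthogonality of the $\Pi_j$ gives
\[
\|z_\alpha^{(i)}\|\le2\|x_\alpha\|\qquad\text{and}\qquad\|(z_\alpha^{(i)}-y_\alpha^{(i)})|_\F\|\le2\|x_\alpha\|m^{-1/2}.
\]
Since the $y_\alpha^{(i)}$ preserve $\F$, a telescoping sum shows that corresponding moments of $y$ and $z$ differ by $O(m^{-1/2})$.
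By invariance under scalar orthogonal matrices, $y$ is distributed as $x$ and $z$ as $s$.
Letting $m\to\infty$ completes the proof.
\end{proof}

\section{Examples}
\label{sec:examples}

We conclude with three examples that explain the form of Theorem \ref{thm:main}.

\subsection{Constant Sequences}

\begin{exam}
\label{exam:constant}
Let $\varphi_0$ be any state on the unital free product of $C$ and $D$, and put $\varphi(a^\e)=\varphi_0(a_1\cdots a_n)$.
Constant functions are planar, so $\varphi$ is quantum bi-exchangeable.
It is cross-commuting only if $C$ and $D$ commute in the GNS representation of $\varphi_0$.
Thus quantum bi-exchangeability alone does not imply bi-freeness over any algebra.
\end{exam}

\begin{exam}
Haagerup and Musat \cite[Section 3]{HM} constructed a unital, trace-preserving, completely positive map $\Psi$ on $M_3(\C)$ that is not factorizable.
This means that there is no von Neumann algebra $B$ with a faithful normal tracial state $\tau$ and unital $*$-homomorphisms $\alpha,\alpha':M_3(\C)\to B$ such that $\operatorname{tr}(\Psi(c)d)=\tau(\alpha(c)\alpha'(d))$.
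Apply Example \ref{exam:constant} to the state $c\otimes d^{\op}\mapsto\operatorname{tr}(\Psi(c)d)$ on $M_3(\C)\otimes M_3(\C)^{\op}$.
The resulting $\varphi$ lies in $\mathcal S$, and it is tracial on both $\fA_\ell$ and $\fA_r$.

Suppose that Theorem \ref{thm:main}(iv) held with $\xi$ the trace vector of some such $(B,\tau)$.
Since $(c^{(1)}-c^{(2)})\xi=0$, we would have $l(c)\xi\in L^2(B)$.
By right linearity, $l(c)$ would preserve $L^2(B)$, so $\alpha=E\circ l$ would be a unital $*$-homomorphism.
The same would hold for $\alpha'(d)=E(r(d^{\op}))$, and these two maps would factorize $\Psi$.
Hence general vectors in $L^2(B)$ are needed even for finite-dimensional tracial faces.
\end{exam}

\subsection{Sequences with Trivial Tail Algebras}

The last example is modelled on Bo\.zejko's free product of operator-valued positive definite functions \cite{Boz}.

\begin{exam}
Let $\pi$ be an irreducible unitary representation of a discrete group $\Gamma$ on a space $H_0$ of dimension at least two, and let $\xi\in H_0$ be a unit vector.
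Take $C=D=C^*(\Gamma)$, $\cC=\cD=L(\Gamma)$, and $B_\ell=B_r=\C$, with the trace as both expectations.
On $K=\ell^2(\Gamma)\otimes H_0\supseteq\delta_1\otimes H_0$, let $\gamma\in\Gamma$ act as $\lambda_\Gamma(\gamma)\otimes1$ in the left face and as $\rho_\Gamma(\gamma)\otimes\pi(\gamma)$ in the right face.
Here $\lambda_\Gamma$ and $\rho_\Gamma$ are the regular representations, and the second action is normal by Fell's absorption principle.

An operator commuting with $\cC$ and $P$ has the form $1\otimes h$, and it commutes with $\cD$ only if $h$ is scalar.
This gives (M2), while (M1) is clear and (M3) follows from faithfulness of the trace.
By Theorem \ref{thm:bijection} and Corollary \ref{cor:extreme}, the state $\varphi$ of this presentation is extreme and has $\T_\ell=\T_r=\C$.

Let $w_\gamma^{(i)}$ be the left letter $\gamma^{(i)}$ followed by the right letter $\gamma^{(i)}$.
By (F3),
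\[
\varphi\big(w_\gamma^{(1)}w_{\gamma'}^{(2)}\big)=\langle\pi(\gamma\gamma')\xi,\xi\rangle.
\]
This is not symmetric in $\gamma$ and $\gamma'$, since a vector state on $\mathcal B(H_0)$ is not a trace.
For a scalar bi-free, identically distributed sequence, the corresponding moment is the product of the moments of $w_\gamma^{(1)}$ and $w_{\gamma'}^{(1)}$, which is symmetric.
Thus $\varphi$ is not a mixture of such sequences, although both of its tail algebras are trivial.
All of the dependence between its pairs is carried by the space $H_0$.
\end{exam}

\end{document}
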